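\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\title{Half-planes and Veech groups of flat surfaces with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Tahar proved that, apart from trivial cases, the Veech group of a quadratic differential with a pole of order at least two is a finite group, a cyclic parabolic group or the stabilizer of a vector. We give a short self-contained proof that uses no convex core, no triangulation and no decomposition of the surface. The main step is to turn an immersed half-plane about a conical singularity until it rests on a saddle connection.
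\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derivatives of the affine symmetries of a flat surface form its Veech group. When the area is finite, this group can be as large as a lattice \cite{Ve}. Poles leave far fewer possibilities. Valdez \cite{Va} showed this for irreducible stable Abelian differentials, whose poles are simple. Tahar \cite{Ta} then classified the Veech groups of meromorphic quadratic differentials of infinite area, using the convex core of Haiden, Katzarkov and Kontsevich \cite{HKK}. In this paper we prove Tahar's classification from first principles.

Throughout, $q$ is a nonzero meromorphic quadratic differential on a compact connected Riemann surface $X$ of genus $g$. It may be the square of a $1$-form. Its zeroes and simple poles form the set $\Lambda$ of \textit{conical singularities}, with orders $a_1,\dots,a_n\geq-1$. Its $p$ remaining poles, of order at least two, form the set $\Delta$. We keep the standing hypotheses of \cite{Ta}:
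\[
n\geq1,\qquad p\geq1,\qquad n+p\geq3\ \text{ if } g=0,
\]
and call $(X,q)$ a \textit{flat surface with poles of higher order}. Its \textit{Veech group} is $G/\{\pm Id\}$, where $G$ is the stabilizer of $(X,q)$ in $GL^{+}(2,\R)$.

\section{Statement of main results}

The following statement is Theorem 2.1 of \cite{Ta}. Its last sentence is part of Theorem 2.2 of the same paper.

\begin{thm}[Tahar]\label{thm:main}
Up to conjugation, the Veech group of a flat surface with poles of higher order is the image in $GL^{+}(2,\R)/\{\pm Id\}$ of one of these groups:
\begin{itemize}
\item[-] a finite group of rotations (finite type);
\item[-] $\left\{\begin{pmatrix}1&k\\0&1\end{pmatrix} \mid k\in\Z\right\}$ (cyclic parabolic type);
\item[-] $P=\left\{\begin{pmatrix}1&b\\0&a\end{pmatrix} \mid a>0,\ b\in\R\right\}$ (continuous type).
\end{itemize}
The continuous type occurs exactly when all saddle connections have the same direction.
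\end{thm}

Theorem \ref{thm:main} is proved in Section 5.

As in \cite{Va,Ta}, we look for a finite $G$-invariant set of vectors, and then ask whether it spans the plane. Valdez takes the residues, which can all vanish when the poles have higher order. Tahar takes the sides of the core, that is, of the convex hull of $\Lambda$. His argument therefore rests on the structure theory of the core in \cite{HKK}: one bounds the size of a system of disjoint saddle connections, describes the complement of a maximal system, and identifies the resulting complex with the convex hull. It also uses the area of the core, and a description by infinite strips when this area is zero.

We replace this theory by a definition that involves only the angles at one singularity. Call an oriented saddle connection \textit{outer} if, at its starting point, no saddle connection leaves in the open sector of angle $\pi$ on its left.

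\begin{thm}\label{thm:outer}
A flat surface with poles of higher order has at least one and at most $\sum_{i=1}^{n}(a_i+2)$ outer saddle connections. Every affine automorphism permutes them.
\end{thm}

Theorem \ref{thm:outer} is proved in Section 4.

Finiteness and invariance are immediate from the definition. Existence could be read off from \cite{HKK}, where sectors of angle at least $\pi$ appear along the boundary of the core. Our contribution is a direct proof, based on the remark that a vertical trajectory entering an upper half-plane never leaves it. The same remark produces the affine maps of the continuous type. All we use about the poles is that they are infinitely far away.

Several related ideas should be credited. Immersed disks are the basic tool of the Delaunay construction of Masur and Smillie \cite{MS}. Buff, Ch\'eritat and Tahar \cite{BCT} extend that construction to affine surfaces by means of maximal immersed disks and half-planes and a pivoting procedure. Segments that a trajectory can cross only boundedly often are used in \cite{Ta2} to restrict Veech groups of dilation surfaces. For $1$-forms, Lemma \ref{lem:horizontal} below is Step 2 in the proof of Lemma 3.3 of Przytycki, Schmith\"usen and Valdez \cite{PSV}, who cut the surface into half-planes and half-cylinders.

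The paper is organized as follows:
\begin{itemize}
\item[-] Section 3 sets up rays and half-planes, and proves the two classical facts about saddle connections that we need.
\item[-] Section 4 constructs an outer saddle connection.
\item[-] Section 5 derives the classification and illustrates it.
\end{itemize}

\section{Definitions and tools}

\subsection{Flat structures}

Put $M=X\setminus\Delta$ and identify $\C$ with $\R^2$. The primitives of $\sqrt q$ are \textit{flat charts} on $M\setminus\Lambda$, with transition maps $z\mapsto\pm z+c$. For the metric $|q|^{1/2}$, a singularity of order $a_i$ is a cone point of angle $(a_i+2)\pi$, see \cite{St}. In a coordinate $w$ centered at a point of $\Delta$, the metric is at least a constant times $|dw|/|w|$. Hence $M$ is complete, its closed bounded subsets are compact, and the distance to $\Lambda$ is unbounded.

The group $GL^{+}(2,\R)$ acts by postcomposition with the flat charts. Thus $A\in G$ means that there is an \textit{affine automorphism} with derivative $\pm A$, that is, a homeomorphism of $M$ that preserves $\Lambda$ and reads $z\mapsto\pm Az+c$ in flat charts. In particular $-Id\in G$. Rotating the charts only conjugates $G$, and we do so freely.

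\subsection{Rays and saddle connections}

Let $x\in\Lambda$ have angle $k\pi$. A \textit{ray} at $x$ is a straight trajectory that starts at $x$ and is stopped only if it reaches $\Lambda$. We label the rays at $x$ counterclockwise by an angle $\theta\in\R$, defined modulo $k\pi$, so that the ray of angle $\theta$ has direction $\pm e^{i\theta}$. There are finitely many rays in each direction.

Let $\ell_x(\theta)\in(0,\infty]$ be the length of the ray of angle $\theta$. By completeness, this length is finite exactly when the ray reaches $\Lambda$. The ray is then an oriented \textit{saddle connection}, with \textit{holonomy vectors} $\pm\ell_x(\theta)e^{i\theta}$. The set $V\subset\C\setminus\{0\}$ of all holonomy vectors is $G$-invariant.

\begin{lem}\label{lem:exists}
A saddle connection starts at every $x\in\Lambda$.
\end{lem}

\begin{proof}
By the standing hypotheses, either $n\geq2$ or $M$ is not simply connected. So the universal cover of $M$ has at least two conical singularities. A shortest path from a lift of $x$ to the set of the other ones projects to a saddle connection.
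\end{proof}

\begin{lem}\label{lem:discrete}
Every bounded subset of $V$ is finite.
\end{lem}

\begin{proof}
On the branched double cover of $M$ defined by $\sqrt q$, the form $\omega=\sqrt q$ is holomorphic. Each vector of $V$ is the integral of $\omega$ along a lift of a saddle connection, and the endpoints of these lifts lie in a finite set. By the Arzel\`a--Ascoli theorem, a sequence of lifts of bounded length has a uniformly convergent subsequence. Its terms are eventually homotopic with fixed endpoints, so they eventually give the same integral.
\end{proof}

\subsection{Exponential map}

In the infinite flat cone of angle $k\pi$, with polar coordinates $(t,\theta)$, let $D_x=\{0\leq t<\ell_x(\theta)\}$. Let $\exp(t,\theta)$ be the point at time $t$ on the ray of angle $\theta$. A compact initial segment of a ray that does not reach $\Lambda$ can be slightly turned and lengthened. So $D_x$ is open and $\exp$ is a local isometry, which sends only the apex to $\Lambda$.

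Let $D$ be the disjoint union of the $D_x$. The map $\exp\colon D\to M$ is onto, because a shortest path from $\Lambda$ to a given point follows a ray.

\subsection{Half-planes}

\begin{defn}
An interval of angles is \textit{free} at $x$ if $\ell_x=\infty$ on it. Thus a saddle connection of angle $\theta$ at $x$ is outer when $(\theta,\theta+\pi)$ is free at $x$.
\end{defn}

If $(j\pi,(j+1)\pi)$ is free at $x$, with $j\in\Z$, the corresponding open sector $H$ of the cone lies in $D_x$. We call it a \textit{horizontal half-plane} and identify it with $\{\im z>0\}$ through $z=te^{i(\theta-j\pi)}$. For $z\in H$, a local inverse of $\exp$ is a flat chart at $\exp(z)$.

\begin{lem}\label{lem:half}
Let $z$ lie in a horizontal half-plane $H$. If a straight segment from $\exp(z)$ to a point of $\Lambda$ has vector $v$ in this chart, then $\im v\leq-\im z$. In particular, $\exp(H)$ meets no horizontal ray.
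\end{lem}

\begin{proof}
Otherwise $[z,z+v]\subset H$, and the segment is $\exp([z,z+v])$, which avoids $\Lambda$.
\end{proof}

\section{Outer saddle connections}

We obtain a half-plane as a limit of large disks. We then turn it clockwise as far as possible and show that only a saddle connection can stop it.

\begin{proof}[Proof of Theorem \ref{thm:outer}]
An affine automorphism preserves saddle connections, the orientation, and sectors of angle $\pi$. So it permutes the outer saddle connections. At a singularity of angle $k\pi$, the angles of two outer saddle connections differ by at least $\pi$, so at most $k$ of them start there. It remains to find one.

\medskip
\textit{A free interval of length $\pi$.} Take a point $m$ at distance $R>0$ from $\Lambda$, and write $m=\exp(R,\alpha)$ with $(R,\alpha)\in D_x$. The straight segments starting at $m$ define a local isometry from an open Euclidean disk of radius $R$ to $M\setminus\Lambda$. One radius leads to $x$, and the chords starting at the end of this radius are mapped to initial segments of rays at $x$. Hence
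\[
\ell_x(\theta)\geq2R\cos(\theta-\alpha)\qquad\text{for }|\theta-\alpha|<\pi/2.
\]
Let $R\to\infty$ along a sequence for which $x$ is constant and $\alpha$ converges. In the limit we get an open interval of length $\pi$ that is free at $x$.

\medskip
\textit{Turning the half-plane.} The angles of saddle connections at $x$ form a periodic subset of $\R$, nonempty by Lemma \ref{lem:exists}. Consider those lying below our free interval, and rotate the charts so that their supremum is $0$. Then $(0,\pi)$ is free and defines a horizontal half-plane $H$. If the ray $r$ of angle $0$ is a saddle connection, it is outer and we are done.

Suppose that $r$ is infinite. It is a leaf of the horizontal foliation that is not closed, so $t\mapsto r(t)$ is injective. For $t>0$, let $\delta_t$ be the vertical trajectory that leaves $r(t)$ downwards, that is, on the side opposite to $H$.

If $\delta_t$ reaches $\Lambda$, follow it backwards. We get a vertical ray that passes through $r(t)$ and then stays in $\exp(H)$ forever. By Lemma \ref{lem:half}, $r(t)$ is the last point where this ray meets $r$. So the vertical ray determines $t$. There are finitely many vertical rays, hence there is $T>0$ such that $\delta_t$ is infinite for all $t\geq T$.

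Therefore $t-is\mapsto\delta_t(s)$ is a local isometry from the quadrant
\[
Q=\{t-is\mid t\geq T,\ s\geq0\}
\]
to $M\setminus\Lambda$, and it agrees with $\exp$ near the corner $T$. Since $D_x$ is open, for all small $\varepsilon>0$ the ray of angle $-\varepsilon$ runs at least up to the image of the point $T-iT\tan\varepsilon$ of $Q$. From there on it is the image of a half-line contained in $Q$, so it is infinite. Thus no saddle connection at $x$ has angle equal or close to $0$, which contradicts the choice of $0$ as a supremum.
\end{proof}

\section{Classification of Veech groups}

We first construct the affine automorphisms needed for the continuous type. They are linear in exponential coordinates.

\begin{lem}\label{lem:horizontal}
If all saddle connections are horizontal, then $P\subset G$.
\end{lem}

\begin{proof}
Every interval $(j\pi,(j+1)\pi)$ is free, so $D$ consists of horizontal half-planes together with points of their boundaries. A matrix $A\in P$ has the form $z\mapsto z+c\im z$ with $c\in\C$. It preserves the upper half-plane and fixes the real axis pointwise. Applying it in each half-plane gives a homeomorphism of $D$, still denoted by $A$. We claim that
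\[
\exp(u)=\exp(u')\quad\Longrightarrow\quad\exp(Au)=\exp(Au').
\]

If neither $u$ nor $u'$ lies in a horizontal half-plane, both are fixed by $A$. So assume that $u$ lies in one, with coordinate $z$, and use the corresponding chart at $m=\exp(u)$. The radial segment ending at $u'$ is mapped to a segment from $\Lambda$ to $m$. Let $z'$ be its vector in our chart. Lemma \ref{lem:half} with $v=-z'$ gives $\im z'\geq\im z>0$. So $u'$ also lies in a horizontal half-plane, has coordinate $z'$ there, and defines the same chart at $m$ up to translation. By symmetry, $\im z'=\im z$. Hence $\exp(Au)$ and $\exp(Au')$ are both the endpoint of the segment that starts at $m$ with vector $c\im z$. This proves the claim.

Since $\exp$ is a surjective local isometry, the formula $f_A(\exp u)=\exp(Au)$ defines a continuous map $f_A\colon M\to M$ that fixes $\Lambda$ and is affine with derivative $\pm A$. Its inverse is $f_{A^{-1}}$.
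\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:outer}, the holonomy vectors of the outer saddle connections form a finite nonempty $G$-invariant set $F\subset V$.

If $F$ spans $\R^2$, then $G$ acts faithfully on $F$ and is finite. Averaging an inner product over $G$ shows that it is conjugate to a group of rotations.

Otherwise, rotate the charts so that $F$ is horizontal. Each element of $G$ permutes $F$, so it acts on the real axis by $\pm1$. Thus $G=\pm(G\cap P)$. If all of $V$ is horizontal, then $G=\pm P$ by Lemma \ref{lem:horizontal}.

In the remaining case, $V$ contains a vector $w=(w_1,w_2)$ with $w_2\neq0$. For $A=\left(\begin{smallmatrix}1&b\\0&a\end{smallmatrix}\right)$ in $G\cap P$ and $j\geq1$, we have
\[
A^jw=\bigl(w_1+bw_2(1+a+\dots+a^{j-1}),\ a^jw_2\bigr)\in V.
\]
If $a<1$, these vectors are distinct and bounded, contrary to Lemma \ref{lem:discrete}. The same argument for $A^{-1}$ excludes $a>1$. So $a=1$, and $G\cap P$ is identified with an additive group of real numbers $b$. This group is discrete, again by Lemma \ref{lem:discrete}, because $(w_1+bw_2,w_2)\in V$. If it is trivial, the Veech group is of finite type. Otherwise it equals $\beta\Z$ with $\beta>0$, and conjugation by $\left(\begin{smallmatrix}1&0\\0&\beta\end{smallmatrix}\right)$ gives the cyclic parabolic type.

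In this discussion, the continuous type arose exactly when $V$ lies in a line.
\end{proof}

Each of the three types occurs, as shown in \cite{Ta}. The following examples illustrate the proof.

\begin{ex}
Let $Z\subset\C$ be a finite set with at least two points, and take $q=dz^2$ on the curve $y^2=\prod_{\zeta\in Z}(z-\zeta)$. The outer saddle connections are those whose projection runs clockwise along the boundary of the convex hull of $Z$. The Veech group is of continuous type if $Z$ lies on a line, and of finite type otherwise.
\end{ex}

\begin{ex}
Slit both the plane and the torus $\R^2/\Z^2$ along $[0,\frac12]\times\{0\}$, and glue the slits crosswise. The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on both pieces and fixes the slits, so the Veech group is infinite. There are both horizontal and vertical saddle connections, so it is of cyclic parabolic type.
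\end{ex}

\begin{thebibliography}{9}

\bibitem{BCT}
X. Buff, A. Ch\'eritat, G. Tahar.
\newblock {\em The affine geometry of meromorphic connections with irregular singularities}.
\newblock Preprint, arXiv:2510.05677, 2025.

\bibitem{HKK}
F. Haiden, L. Katzarkov, M. Kontsevich.
\newblock {\em Flat surfaces and stability structures}.
\newblock Publications Math\'ematiques de l'IH\'ES, Volume 126, 247--318, 2017.

\bibitem{MS}
H. Masur, J. Smillie.
\newblock {\em Hausdorff dimension of sets of nonergodic measured foliations}.
\newblock Annals of Mathematics, Volume 134, 455--543, 1991.

\bibitem{PSV}
P. Przytycki, G. Schmith\"usen, F. Valdez.
\newblock {\em Veech groups of Loch Ness monsters}.
\newblock Annales de l'Institut Fourier, Volume 61, Number 2, 673--687, 2011.

\bibitem{St}
K. Strebel.
\newblock {\em Quadratic Differentials}.
\newblock Springer, 1984.

\bibitem{Ta}
G. Tahar.
\newblock {\em Veech groups of flat surfaces with poles}.
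\newblock Annales de la Facult\'e des Sciences de Toulouse, Series 6, Volume 29, Number 1, 57--78, 2020. arXiv:1606.03706.

\bibitem{Ta2}
G. Tahar.
\newblock {\em Horizon saddle connections, quasi-Hopf surfaces and Veech groups of dilation surfaces}.
\newblock arXiv:1908.09595, 2019.

\bibitem{Va}
F. Valdez.
\newblock {\em Veech groups, irrational billiards and stable abelian differentials}.
\newblock Discrete and Continuous Dynamical Systems, Volume 32, 1055--1063, 2012.

\bibitem{Ve}
W. Veech.
\newblock {\em Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}.
\newblock Inventiones Mathematicae, Volume 97, 553--583, 1989.

\end{thebibliography}
\end{document}
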